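\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\ba}{{\mathbf{a}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Vr}{V^{\mathrm{reg}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Specht modules are stable]{Specht modules for finite reflection groups are stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cH$ be a Hecke algebra over $\C$ of a finite complex reflection group,
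whose defining relations have no repeated roots. We show that the Specht
modules of $\cH$, defined by the Knizhnik--Zamolodchikov connection, are stable
in the sense of King, and that stability singles them out among all
reductions of the generic irreducible representations. This gives an algebraic
construction of these modules for every reflection group. We also determine the
parameters for which a Specht module is unitary: in the fundamental alcove they
form a convex polytope. In particular, we classify the unitary irreducible
representations of $\cH$ whenever $\cH$ is semisimple.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

An irreducible representation of a generic Hecke algebra contains many
lattices, and their reductions at a non-semisimple parameter need not be
isomorphic. A theory of ``Specht modules'' is a coherent choice of one lattice
in each representation. For the symmetric groups and the groups $G(r,1,n)$,
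the choice is made by means of tableaux; see \cite{DJ}, \cite{GL}, \cite{DJM},
\cite{Bo}. For finite Weyl groups, Geck \cite{Ge1} made it by means of
Lusztig's asymptotic ring; with unequal parameters, his construction assumes
Lusztig's conjectures \cite[Chap.~14]{Lu}. For an arbitrary complex reflection
group $W$, Ginzburg, Guay, Opdam and Rouquier \cite{GGOR} showed that the role
of Specht modules is played by the monodromy representations $S_k(E)$ of the
Knizhnik--Zamolodchikov connection, where $E\in\Irr(W)$ and $k$ is a
parameter. Chlouveraki, Gordon and Griffeth \cite{CGG} matched these with the
known cell modules. However, the definition of $S_k(E)$ is transcendental. As
far as we know, the problem of identifying these modules by algebra inside the
Hecke algebra has remained open for general $W$.

We solve it with a stability condition in the sense of King \cite{Ki}. The
\emph{slope} of a module is a weighted sum of the dimensions of the eigenspaces
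of the generators, divided by the dimension of the module. A module is
\emph{stable} if all its non-zero proper submodules have smaller slope. We
call $k$ \emph{separated} if the polynomial relations of the Hecke algebra
$\cH_k$ have no repeated roots. For a Coxeter group with one parameter $q$,
this means $q\neq-1$.

\begin{theorem} \label{thmA}
Let $W$ be a finite complex reflection group and let $k$ be separated. Then
every Specht module $S_k(E)$ is stable. When $k$ moves along a line, the
deformation of $S_k(E)$ is, up to a scalar, the only lattice in its generic
fibre whose reduction is semistable.
\end{theorem}

This lattice can be reached from any other by finitely many elementary
modifications. For Weyl groups, we find that Geck's cell modules are stable
and that his cell filtration refines the Harder--Narasimhan filtration of the
regular module.

Our method also answers the question of when $S_k(E)$ is a unitary
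representation of the braid group. Unitarity has been studied in type $A$ by
Squier \cite{Sq}, Wenzl \cite{We} and Stoica \cite{St}, for $G(r,1,n)$ by
Bowman, Norton and Simental \cite{BNS}, and for reflection representations by
Couwenberg, Heckman and Looijenga \cite{CHL}. It is also known to hold for small real $k$
for large classes of groups, including all finite Coxeter groups; see
\cite{Mar}, \cite{Sh}. We obtain the exact range for all $W$ and $E$. Every
Hecke algebra whose relations have distinct roots on the unit circle is, after
rescaling its generators, of the form $\cH_k$ with $k$ in a certain product of
open simplices $\fA$, the \emph{fundamental alcove}; see \S\ref{sub21}.

\begin{theorem} \label{thmB}
Let $k\in\fA$ and $E\in\Irr(W)$. Then $S_k(E)$ is unitary if and only if
$S_{tk}(E)$ is irreducible for all $t\in[0,1]$. The set of such $k$ is an open
convex polytope containing $0$.
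\end{theorem}

Thus, unitarity is lost at the first point of reducibility on each ray, and it
does not return inside $\fA$. If $\cH_k$ is semisimple, this classifies its
unitary irreducible representations. For the exceptional Weyl groups with one
parameter, the answer can be read off the known decomposition matrices. Two
questions are not settled here. We do not classify the unitary simple modules
of a non-semisimple $\cH_k$ that are not Specht modules, and we prove stability
in positive characteristic only for Weyl groups and large primes.

Section~2 sets up the notation and attaches a polynomial covariant to each
submodule of $S_k(E)$. The degree of this covariant, computed in
Proposition~\ref{degree}, is the basis of both theorems. They are proved in
Sections~3 and~4. Section~5 contains the application to cell modules and some
examples.

\section{Hecke algebras and the Knizhnik--Zamolodchikov connection}
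\label{sec2}

Our general references are \cite{BMR} and \cite{GGOR}. Let
$W\subseteq\operatorname{GL}(V)$ be a finite complex reflection group, $\cA$
its set of reflecting hyperplanes and $\Vr$ their complement. For $H\in\cA$,
let $\alpha_H$ be a linear form with kernel $H$. The pointwise stabiliser of
$H$ is cyclic, of order $e_H$. Let $s_H$ be its generator of determinant
$\zeta_H=\exp(2\pi i/e_H)$. All modules over a field are finite-dimensional.

\subsection{Parameters and Hecke algebras} \label{sub21}

A \emph{parameter} is a family $k=(k_{H,j})$ of complex numbers, indexed by
$H\in\cA$ and $0\leq j<e_H$, such that $k_{H,0}=0$ and $k_{wH,j}=k_{H,j}$ for
$w\in W$. Put
\[ a_{H,j}=k_{H,j}+j/e_H, \qquad q_{H,j}=\exp(2\pi i\,a_{H,j}).\]
Let $B=\pi_1(\Vr/W)$ be the braid group and let $\sigma_H\in B$ be a positive
generator of the monodromy around the image of $H$. The \emph{Hecke algebra}
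$\cH_k$ is the quotient of $\C[B]$ by the relations
\[ \prod_{0\leq j<e_H}(\sigma_H-q_{H,j})=0 \qquad (H\in\cA).\]
We have $\cH_0=\C[W]$. The parameter $k$ is \emph{separated} if, for each $H$,
the numbers $q_{H,j}$ are distinct. The \emph{fundamental alcove} $\fA$
consists of the real parameters such that
\[ 0=a_{H,0}<a_{H,1}<\cdots<a_{H,e_H-1}<1 \qquad\mbox{for all $H\in\cA$}.\]
It is convex, it contains $0$, and its points are separated.

\subsection{Specht modules} \label{sub22}

Fix $E\in\Irr(W)$. Let $E_{H,j}$ be the $\zeta_H^{-j}$-eigenspace of $s_H$ on
$E$, and let $A_H$ be the operator which acts on $E_{H,j}$ as $e_Hk_{H,j}$.
The sum $\sum_H A_H$ commutes with $W$, so it is a scalar $c_E(k)$, linear in
$k$. The Knizhnik--Zamolodchikov connection
\[ \nabla=d-\sum_{H\in\cA}A_H\,\frac{d\alpha_H}{\alpha_H}\]
on $\Vr\times E$ is flat and $W$-equivariant. Its monodromy on $\Vr/W$ factors
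through $\cH_k$; see \cite[\S 4]{BMR}. This is the \emph{Specht module}
$S_k(E)$. Its matrices are entire functions of $k$, and $S_0(E)=E$. Its
submodules correspond to the $W$-stable flat subbundles of $\Vr\times E$. Along
a line $t\mapsto tx$, the horizontal sections are $t^{c_E(k)}y$ with $y\in E$.

\subsection{Solutions near a hyperplane} \label{sub23}

Assume that $k$ is separated. Fix $H$ and omit it from the notation. Write the
points of $V$ as $p+z\xi$, where $p\in H$ and $\xi\neq 0$ is a fixed vector with
$s\xi=\zeta\xi$. We work near a point of $H$ lying on no other hyperplane. For
fixed $p$, the horizontal sections satisfy
\[ z\,\frac{dy}{dz}=\Bigl(A+\sum_{n\geq1}B_n(p)z^n\Bigr)y.\]
By equivariance, $sB_ns^{-1}=\zeta^nB_n$. In other words, $B_n$ maps $E_j$ to
$E_{j-n}$, with indices modulo $e$. We claim that the solutions are
\begin{equation} \label{local}
G(p,z)\,z^{A}y \qquad (y\in E),
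\end{equation}
where $G$ is holomorphic, $G(p,0)=1$ and $G(p,\zeta z)=sG(p,z)s^{-1}$.

Indeed, for $G=\sum_n G_nz^n$ with $G_0=1$, we have to solve
\[ nG_n+G_nA-AG_n=\sum_{1\leq m\leq n}B_mG_{n-m}\]
with $G_nE_j\subseteq E_{j-n}$. If $l\equiv j-n \bmod e$, then the left hand
side acts on $\operatorname{Hom}(E_j,E_l)$ as the scalar $n+e(k_j-k_l)$. This
equals $n$ if $l=j$. Otherwise it lies in $e(a_j-a_l+\Z)$, so it is again
non-zero. Hence the recursion can be solved. These scalars grow like $n$, and
the usual majorant argument at a simple pole gives convergence, locally
uniformly in $p$.

Continue \eqref{local} from $z$ to $\zeta z$ and apply $s^{-1}$. This replaces
$y$ by $s^{-1}\exp(2\pi iA/e)y$. Thus, in these coordinates, $\sigma_H$ acts on
$E_{H,j}$ as the scalar $q_{H,j}$.

\subsection{Rigidity} \label{sub24}

Let $k$ be any parameter. Let $\rho_t$ and $\rho_t'$ be matrix representations
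of $B$ depending holomorphically on $t$ in a connected open neighbourhood of
$0\in\C$. Assume that both factor through $\cH_{tk}$ and afford $E$ at $t=0$.
Then \emph{$\rho_t$ and $\rho_t'$ have the same character for all $t$.}

To see this, form the Hecke algebra $\cH'$ with parameter $tk$ over
$\C[t]/(t^n)$. Lift a primitive idempotent for $E$ from $\cH'/t\cH'=\C[W]$ to
an idempotent $\epsilon\in\cH'$. By Nakayama's Lemma, $\cH'\epsilon$ is spanned
over $\C[t]/(t^n)$ by $\dim E$ elements, and it maps onto the reductions of
$\rho_t$ and $\rho_t'$ modulo $t^n$. These reductions are free of rank
$\dim E$, so both are isomorphic to $\cH'\epsilon$. Hence the two characters
have the same Taylor series.

\subsection{Covariants} \label{sub25}

Let $0<r<\dim E$. A \emph{covariant of rank $r$} is a non-zero homogeneous
polynomial map $f\colon V\rightarrow\bigwedge^rE$ with the following
properties. Its coordinates have no common factor; each non-zero value $f(x)$
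is the Pl\"ucker vector of a subspace $F(x)\subseteq E$; and $F(wx)=wF(x)$ for
$w\in W$. The zero set of $f$ has codimension at least $2$. Since $E$ is
irreducible, we have
\[ \deg f\geq1.\]
If $p\in H$ and $f(p)\neq0$, then $F(p)$ is stable under $s_H$. The number
$m_{H,j}(f)=\dim(F(p)\cap E_{H,j})$ is locally constant in $p$, and hence
independent of $p$. We define an affine function of the parameter by
\[ \ell_f(k)=\deg f-r\,c_E(k)+\sum_{H\in\cA}\nu_H, \qquad\mbox{where}\quad
\nu_H=\sum_j e_Hk_{H,j}\,m_{H,j}(f).\]
For an $\cH_k$-module $M$, put $m_{H,j}(M)=\dim\ker(\sigma_H-q_{H,j})$. If $k$
is separated, these numbers are additive on exact sequences.

The following result is a form of Fuchs' relation for a subsystem.
Determinants of solutions of $\nabla$ were used in a related way by Opdam
\cite{Op}.

\addtocounter{theorem}{5}
\begin{proposition} \label{degree}
Let $k$ be separated and let $N$ be a non-zero proper submodule of $S_k(E)$.
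Then there is a covariant $f$ of rank $\dim N$ such that
$m_{H,j}(f)=m_{H,j}(N)$ for all $H,j$, and $\ell_f(k)=0$.
\end{proposition}

\begin{proof}
Let $r=\dim N$ and let $F(x)\subseteq E$, for $x\in\Vr$, be the fibres of the
flat subbundle given by $N$. Then $F(wx)=wF(x)$ for $w\in W$, and $F(tx)=F(x)$
for $t\in\C^\times$.

In the situation of \S\ref{sub23}, the section \eqref{local} lies in this
subbundle precisely when $y$ lies in a certain subspace $N(p)\subseteq E$. This
subspace is stable under $\sigma_H$. As the $q_{H,j}$ are distinct, it is the
sum of its intersections with the $E_{H,j}$, whose dimensions are $m_{H,j}(N)$.
In particular it is stable under $z^{A}$, and so
\[ F(p+z\xi)=G(p,z)N(p).\]
Fixing $z\neq0$, we see that $N(p)$ is holomorphic in $p$. The same formula
then extends $F$ holomorphically across $z=0$, with $F(p)=N(p)$.

Thus $F$ is a holomorphic map to a Grassmannian on the set $V^\circ$ of points
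lying on at most one hyperplane. The complement of $V^\circ$ has codimension at
least $2$. By Levi's extension theorem, the ratios of the Pl\"ucker coordinates
of $F$ are meromorphic on $\PP(V)$, hence rational. Clearing denominators and
common factors, we obtain a covariant $f$ with the required multiplicities. It
has no zeros on $V^\circ$: locally there, $f$ is a holomorphic function times a
nowhere vanishing vector, and its zero set contains no hypersurface.

Locally on $\Vr$, the wedge product of a basis of horizontal sections of the
subbundle has the form $g\,f$, where $g$ is an invertible holomorphic function,
determined up to a constant. By \eqref{local}, near a point of
$H\cap V^\circ$ the function $g$ is $z^{\nu_H}$ times an invertible holomorphic
function. Therefore the form
\[ \eta=\frac{dg}{g}-\sum_{H\in\cA}\nu_H\,\frac{d\alpha_H}{\alpha_H}\]
is single-valued and holomorphic on $V^\circ$. By Hartogs' theorem it is
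holomorphic on $V$. Now $g\,f$ is homogeneous of degree $r\,c_E(k)$. Hence the
value of $\eta$ on the Euler vector field is the constant $-\ell_f(k)$. As this
vector field vanishes at the origin, the constant is zero.
\end{proof}

\section{A stability condition for $\cH_k$} \label{sec3}

Let $k$ be separated. For a non-zero $\cH_k$-module $M$, we set
\[ \theta(M)=\sum_{H\in\cA}\sum_j e_Hk_{H,j}\,m_{H,j}(M), \qquad
\mu(M)=\frac{\re\theta(M)}{\dim M}.\]
We call $\mu(M)$ the \emph{slope} of $M$. The module $M$ is \emph{semistable}
if $\mu(N)\leq\mu(M)$ for all non-zero proper submodules $N$, and \emph{stable}
if all these inequalities are strict. A stable module is indecomposable. Every
module has a unique ascending filtration whose factors are semistable of
strictly decreasing slopes, its \emph{Harder--Narasimhan filtration}.

Let $R=\C[[h]]$ and $K=\C((h))$, and fix a second parameter $k'$. Replacing $k$
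by $k+hk'$, we obtain an $R$-algebra $\cH_R$ and an $\cH_R$-module $S_R(E)$,
free over $R$, whose reductions modulo $h$ are $\cH_k$ and $S_k(E)$. By a
\emph{lattice} we mean an $\cH_R$-stable $R$-lattice $X$ in
$K\otimes_RS_R(E)$. We write $\bar X=X/hX$. The next result is the precise form
of Theorem~\ref{thmA}. The procedure in (c) is the one introduced by Langton
\cite{La} for vector bundles.

\begin{theorem} \label{main}
Let $k$ be separated and $E\in\Irr(W)$.
\begin{itemize}
\item[(a)] For every non-zero proper submodule $N$ of $S_k(E)$, the number
$c_E(k)\dim N-\theta(N)$ is a positive integer. The module $S_k(E)$ is stable,
of slope $\mu_0=\re c_E(k)$.
\item[(b)] If $X$ is a lattice and $\bar X$ is semistable, then $X=h^nS_R(E)$
for some $n\in\Z$.
\item[(c)] Start with any lattice $X$. If $\bar X$ has a submodule of slope
greater than $\mu_0$, replace $X$ by the preimage of that submodule. After
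finitely many such steps, $\bar X$ is semistable.
\end{itemize}
\end{theorem}

\begin{proof}
Write $S=S_R(E)$. We prove the three assertions in turn.

\medskip
\emph{Step 1}. By \S\ref{sub23}, we have $m_{H,j}(S_k(E))=\dim E_{H,j}$. Hence
$\theta(S_k(E))$ is the trace of $\sum_HA_H$, and $\mu(S_k(E))=\mu_0$. Let $f$
be the covariant attached to $N$ in Proposition~\ref{degree}. The equation
$\ell_f(k)=0$ reads
\[ c_E(k)\dim N-\theta(N)=\deg f\geq1.\]
Taking real parts, we obtain $\mu(N)<\mu_0$. This proves (a).

\medskip
\emph{Step 2}. The differences of the roots of the relation for $\sigma_H$ are
units in $R$. So every lattice $X$ is the direct sum of its intersections with
the eigenspaces of $\sigma_H$. It follows that
$m_{H,j}(\bar X)=\dim E_{H,j}$ and $\mu(\bar X)=\mu_0$.

Now let $\bar X$ be semistable. After rescaling, $X\subseteq S$ and
$X\not\subseteq hS$. The image of $\bar X$ in $\bar S$ is a non-zero quotient
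of $\bar X$, so its slope is at least $\mu_0$. By (a), this image is all of
$\bar S$. Nakayama's Lemma gives $X=S$, which proves (b).

\medskip
\emph{Step 3}. Put $\delta(M)=\re\theta(M)-\mu_0\dim M$, and extend $\delta$
additively to $\cH_R$-modules of finite length. We may assume that
$X\subseteq S$. The module $S/X$ has a finite filtration with factors
$(h^nS+X)/(h^{n+1}S+X)$. These are quotients of $\bar S$, so (a) gives
$\delta(S/X)\geq0$.

Let $N\subseteq\bar X$ have slope greater than $\mu_0$, and let $X'$ be its
preimage. As $\delta(\bar X)=0$, we have
\[ \delta(S/X')=\delta(S/X)+\delta(\bar X/N)=\delta(S/X)-\delta(N).\]
Here $\delta(N)$ is positive, and it belongs to a finite set independent of
$X$, because $0\leq m_{H,j}(N)\leq\dim E$. So the process stops.
\end{proof}

We now use two known results. First, the generic Hecke algebra in
characteristic zero is free of rank $|W|$; see \cite{Et}. Second, consider the
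category $\mathcal{O}$ over $R$ of the rational Cherednik algebra. By
\cite[\S\S 2, 3, 5]{GGOR}, there is an exact functor from $\mathcal{O}$ to
$\cH_R$-modules which sends the standard object $\Delta(E)$ to $S_R(E)$, and a
certain projective object to $\cH_R$. That object has a standard filtration in
which $\Delta(E)$ occurs $\dim E$ times. Moreover,
$\operatorname{Ext}^1(\Delta(E),\Delta(E'))=0$ unless $c_{E'}(k)-c_E(k)$ is a
positive integer. Hence the regular module $\cH_R$ has an ascending filtration
with factors
\begin{equation} \label{layers}
\bigoplus_{E\,:\,\re c_E(k)=\gamma}S_R(E)^{\oplus\dim E},
\end{equation}
in order of decreasing $\gamma$. Reducing modulo $h$ and applying
Theorem~\ref{main}(a), we obtain:

\begin{corollary} \label{HN}
Let $k$ be separated. The reduction of this filtration is the
Harder--Narasimhan filtration of the regular module $\cH_k$. If $\cH_k$ is
semisimple, then its simple modules are the $S_k(E)$.
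\end{corollary}

The stable lattices can be glued. Let $L=(L_{H,j})$ be a parameter with integer
entries and let $v$ be an indeterminate. Let $A$ be obtained from
$\C[v,v^{-1}]$ by inverting, for each $H$, the differences of the elements
$\zeta_H^jv^{L_{H,j}}$. Let $\cH_A$ be the Hecke algebra with these elements in
place of the $q_{H,j}$. We assume that it is split over $\C(v)$. By
\cite{Mal}, this holds after replacing $L$ by a positive multiple. For every
specialisation $A\rightarrow\C$, define slopes using the weights $L_{H,j}$ in
place of the $k_{H,j}$.

\begin{corollary} \label{global}
Every irreducible module $M$ for $\C(v)\otimes_A\cH_A$ contains an
$\cH_A$-stable $A$-lattice, unique up to a scalar, all of whose complex
specialisations are stable. These specialisations are Specht modules.
\end{corollary}

\begin{proof}
Choose an $\cH_A$-stable $A$-lattice $X$ in $M$. By Tits' Deformation Theorem,
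it affords some $E\in\Irr(W)$ at $v=1$. By \S\ref{sub24}, its character at
$v=\exp(2\pi it)$ is that of $S_{tL}(E)$. Write a given specialisation as
$v_0=\exp(2\pi it_0)$ with $\re t_0>0$, and take $k=t_0L$, $k'=L$. Then $R$ is
the completion of $A$ at $v_0$, and the two notions of slope differ by a
positive factor. The module $K\otimes M$ is absolutely irreducible and has the
character of $K\otimes_RS_R(E)$, so the two are isomorphic.

By Theorem~\ref{main}, there is a local lattice at $v_0$ with stable reduction,
unique up to a power of $v-v_0$. For all but finitely many $v_0$, the reduction
of $X$ is irreducible, so $X$ itself provides this lattice. As $A$ is a
principal ideal domain, the local lattices come from an $A$-lattice, which is
unique up to a scalar.
\end{proof}

\begin{remark}
The assumption that $k$ is separated cannot be dropped. In type $A$ at $q=-1$
there are decomposable Specht modules, even over $\C$; see \cite{Sp}. They are
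not stable for any choice of slope.
\end{remark}

\section{Unitary representations} \label{sec4}

We call an $\cH_k$-module \emph{unitary} if it carries a positive-definite
Hermitian form invariant under $B$. The following result contains
Theorem~\ref{thmB}. The first step of its proof adapts the easy half of the
theorem of Mehta and Seshadri \cite{MS}. The resulting inequalities resemble
those of \cite{AW} and \cite{Be} for products of unitary matrices.

\begin{theorem} \label{unitary}
Let $k\in\fA$ and $E\in\Irr(W)$. The following are equivalent.
\begin{itemize}
\item[(a)] The module $S_k(E)$ is unitary.
\item[(b)] We have $\ell_f(k)>0$ for every covariant $f$.
\item[(c)] The module $S_{tk}(E)$ is irreducible for all $t\in[0,1]$.
\end{itemize}
Finitely many of the inequalities in {\rm (b)} imply all the others.
\end{theorem}

\begin{proof}
There are only finitely many possibilities for the numbers $m_{H,j}(f)$, and
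for each of them a covariant of least degree gives the strongest inequality.
This proves the last assertion. The equivalence takes three steps.

\medskip
\emph{Step 1}: (a) implies (b). The invariant form gives a flat Hermitian
metric $\|\cdot\|$ on $\Vr\times E$ and on its exterior powers. Let $f$ be a
covariant of rank $r$, and let $\nu_H$ be as in \S\ref{sub25}. In a local flat
orthonormal frame, $f$ is a holomorphic vector. Hence
\[ u=\log\|f\|+\sum_{H\in\cA}\nu_H\log|\alpha_H|\]
is plurisubharmonic on $\Vr$. By the last sentence of \S\ref{sub22}, we have
\begin{equation} \label{homog}
u(tx)=u(x)+\ell_f(k)\log t \qquad (t>0).
\end{equation}

Let $p_0\in H$ lie on no other hyperplane, with $f(p_0)\neq0$. We claim that
$u$ is bounded above near $p_0$. We use the notation of \S\ref{sub23}. Choose a
basis $y_1,\ldots,y_r$ of $F(p_0)$ consisting of eigenvectors of $s$, and an
$s$-stable complement $C$ of $F(p_0)$ in $E$. For $x$ near $p_0$, let $y_n(x)$
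be the unique vector of $F(x)$ in $y_n+C$. Then $f$ is an invertible
holomorphic multiple of $y_1(x)\wedge\cdots\wedge y_r(x)$.

Suppose that $y_n\in E_j$. By uniqueness, $y_n(sx)=\zeta^js\,y_n(x)$. The
vector $G^{-1}y_n(x)$ satisfies the same identity. So its component in $E_l$ is
divisible by $z^{[j-l]}$, where $[j-l]\in\{0,\ldots,e-1\}$ is the residue of
$j-l$. By \eqref{local}, the flat norm of a vector $y$ is at most a constant
times the Euclidean norm of $z^{-A}G^{-1}y$, uniformly near $p_0$. Therefore
\[ \|y_n(x)\|=O\Bigl(\sum_l|z|^{[j-l]-ek_l}\Bigr).\]
Now $[j-l]-ek_l+ek_j$ equals $e(a_j-a_l)$ if $l\leq j$, and $e(a_j-a_l+1)$ if
$l>j$. Both numbers are non-negative, because $k\in\fA$. Hence
$\|y_n(x)\|=O(|z|^{-ek_j})$. Multiplying over $n$, we obtain
$\|f\|=O(|z|^{-\nu_H})$, which proves the claim.

A plurisubharmonic function extends across a hypersurface near which it is
bounded above, and it extends across any analytic set of codimension at least
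$2$; see \cite{GR}. So $u$ extends to a plurisubharmonic function on $V$, not
identically $-\infty$. In particular, it is bounded above near the origin, and
\eqref{homog} gives $\ell_f(k)\geq0$.

Suppose that $\ell_f(k)=0$. By \eqref{homog}, the function $u$ is bounded above
on $V$, hence constant. Then $\log\|f\|$ is pluriharmonic on $\Vr$. In a flat
orthonormal frame, this says that the pullback of the Fubini--Study form by $f$
vanishes. So the line spanned by $f$ is constant in that frame. Thus $F$ is a
$W$-stable flat subbundle, and $S_k(E)$ is reducible. Being unitary, it is then
decomposable, contrary to Theorem~\ref{main}(a).

\medskip
\emph{Step 2}: (b) implies (c). Each $\ell_f$ is affine and
$\ell_f(0)=\deg f>0$. So $\ell_f(tk)>0$ for all $t\in[0,1]$. Since
$tk\in\fA$ is separated, Proposition~\ref{degree} shows that $S_{tk}(E)$ is
irreducible.

\medskip
\emph{Step 3}: (c) implies (a). Let $\rho_t$ be the matrix representation
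afforded by $S_{tk}(E)$, for $t\in\C$. Put
$\rho_t'(b)=\rho_{\bar t}(b^{-1})^*$ for $b\in B$, where $*$ denotes the
conjugate transpose. This family is holomorphic in $t$ and affords $E$ at
$t=0$. As $k$ is real, it factors through $\cH_{tk}$. By \S\ref{sub24}, it has
the same character as $\rho_t$.

For $t\in[0,1]$, it follows from (c) that $\rho_t\cong\rho_t'$. By Schur's
Lemma, $\rho_t$ preserves a non-zero Hermitian form, which is non-degenerate
and unique up to a real scalar. Normalise its matrix to have norm $1$. If
$t_n\rightarrow t$, then a subsequence of the forms at $t_n$ converges to an
invariant form at $t$. This limit is non-degenerate, so the forms in the
subsequence eventually have its signature. Hence the set of $t\in[0,1]$ where
the form is definite is closed, and so is its complement. This set contains
$0$, because $W$ is finite. Thus it contains $1$.
\end{proof}

\begin{remark}
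Let $k\in\fA$ lie on the boundary of the polytope. Then $S_k(E)$ is reducible:
otherwise condition (c) would hold at $k$. However, all its composition factors
are unitary. Indeed, $B$ is finitely generated and the unitary group is
compact, so the character of $S_k(E)$ is that of a unitary representation.
\end{remark}

\section{Examples and applications to cell modules} \label{sec5}

\begin{example} \label{cell}
Let $(W,S)$ be a finite Weyl group with a positive weight function $L$ for
which Lusztig's conjectures \cite[14.2]{Lu} hold, for instance the length
function. Let $\cH$ be the generic Iwahori--Hecke algebra, with relations
$(T_s-v^{L(s)})(T_s+v^{-L(s)})=0$. Let $W(E)$ be the cell module attached to
$E$ by Geck \cite{Ge1}.

Let $v_0\in\C^\times$ satisfy $v_0^{2L(s)}\neq-1$ for all $s\in S$. Write
$v_0=\exp(-\pi i\kappa)$ with $\re\kappa>0$. Put $L_H=L(s)$ if $s_H$ is
conjugate to $s\in S$, and take $k_{H,1}=\kappa L_H$, $k'_{H,1}=L_H$. The
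generators $v^{-L(s)}T_s$ identify $\cH_R$ with the specialisation of $\cH$ at
$v=\exp(-\pi i(\kappa+h))$. We have $W_R(E)\cong S_R(E)$. This identification
is due to \cite{CGG}; we include an argument in order to fix the conventions.

Let $\ba_E$ be Lusztig's invariant, $\varepsilon$ the sign representation and
$w_0$ the longest element. The identity
$\sum_H L_H\operatorname{trace}(s_H,E)=
(\ba_{E\otimes\varepsilon}-\ba_E)\dim E$ of \cite[Chap.~1]{GJ} gives
\[ c_E(k)=\kappa\,\bigl(L(w_0)+\ba_E-\ba_{E\otimes\varepsilon}\bigr).\]
Geck's basis is cellular for the order given by the two-sided cells; see
\cite{Ge2} and \cite[Chap.~2]{GJ}. On passing to a strictly lower cell, $\ba_E$
increases and $\ba_{E\otimes\varepsilon}$ decreases. So $\cH_R$ has a
filtration as in \eqref{layers}, with $W_R(E)$ in place of $S_R(E)$.

Over $K$, the algebra is split semisimple, and these two modules are isomorphic
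by \S\ref{sub24}. The two filtrations thus have torsion-free factors and agree
over $K$, so they coincide. Taking isotypic parts of their factors, we obtain
$W_R(E)^{\oplus\dim E}\cong S_R(E)^{\oplus\dim E}$. Hence $W_R(E)$ has
semistable reduction, and Theorem~\ref{main}(b) gives the isomorphism.

In particular, by Corollary~\ref{HN}, the cell filtration, ordered by
$\ba_E-\ba_{E\otimes\varepsilon}$, refines the Harder--Narasimhan filtration.
Furthermore, every non-zero proper submodule $N$ of the cell module at $v_0$
satisfies
\begin{equation} \label{ineq}
\sum_{H\in\cA}L_H\,\frac{m_{H,1}(N)}{\dim N}\;<\;
\frac{L(w_0)+\ba_E-\ba_{E\otimes\varepsilon}}{2}.
\end{equation}
Here $m_{H,1}(N)$ is the dimension of the $(-v_0^{-L(s)})$-eigenspace of $T_s$
on $N$, for $s\in S$ conjugate to $s_H$.

The inequality \eqref{ineq} also holds in all sufficiently large
characteristics. Indeed, by \cite{Ge1}, the cell modules are defined over the
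ring $A_0$ obtained from $\Z[v,v^{-1}]$ by inverting the $L$-bad primes and the
elements $1+v^{2L(s)}$. The submodules violating \eqref{ineq} are parametrised
by a projective scheme over $A_0$. It has no complex points, so it lies over
finitely many primes.
\end{example}

\begin{example} \label{weyl}
Let $W$ be an irreducible Weyl group and let $k_{H,1}=\kappa$ for all $H$. The
relation is $(\sigma_H-1)(\sigma_H+q)=0$ with $q=\exp(2\pi i\kappa)$, and
$k\in\fA$ means that $\kappa$ is real and $|\kappa|<1/2$. A Specht module can
be reducible only if $q$ is a root of unity of order dividing a degree of $W$.

Leave aside the two representations of dimension $512$ in type $E_7$ and the
four of dimension $4096$ in type $E_8$, to which Theorem~\ref{unitary}(c)
applies as it stands. Then the character of $S_k(E)$ takes values in
$\Z[q,q^{-1}]$; see \cite[\S 9.3]{GP}. By Galois conjugation, reducibility
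depends only on the order of $q$. Let $e(E)$ be the largest order for which the
module is reducible, with $e(E)=2$ if there is none. Theorem~\ref{unitary}
gives
\[ \mbox{$S_k(E)$ is unitary}\quad\Longleftrightarrow\quad|\kappa|<1/e(E).\]
For the exceptional types, $e(E)$ is found from the decomposition matrices in
\cite[Chap.~7]{GJ}. In type $A$, for a partition which is neither a row nor a
column, it is the largest hook length, in agreement with \cite{We} and
\cite{St}.

If $W$ has rank at least $2$ and $E=V$, then $f(x)=x$ is a covariant with
$\ell_f(k)=1-h_W\kappa$, where $h_W$ is the Coxeter number. As $h_W$ is the
largest degree, all the Specht modules are unitary precisely when
$|\kappa|<1/h_W$.
\end{example}

\begin{example} \label{G4}
Condition (b) of Theorem~\ref{unitary} involves only the invariant theory of
$W$. To illustrate this, let $W=G_4$ and $E=V$. There are four reflecting
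lines, forming one orbit, with $e_H=3$. The invariants have degrees $4$ and
$6$. We have $E=E_{H,0}\oplus E_{H,2}$ and $c_E(k)=6k_2$, where we omit $H$
from the parameters.

A covariant has rank $1$, and its value at a general point of $H$ lies in
$E_{H,0}$ or in $E_{H,2}$. In the first case $\ell_f(k)=\deg f-6k_2$, and the
least degree is $1$, attained by $f(x)=x$. In the second case
$\ell_f(k)=\deg f+6k_2$. Here $\det(x,f(x))$ is a semi-invariant which vanishes
on no reflecting line. So it is an invariant, and $\deg f\geq3$. Equality holds
for the Hamiltonian vector field of the quartic invariant. Hence, for
$k\in\fA$, the module $S_k(V)$ is unitary if and only if
\[ -1/2<k_2<1/6, \qquad\mbox{that is,}\qquad 1/6<a_2<5/6.\]
The braid group of $G_4$ is the braid group on three strands, and we recover
the classical range of unitarity of its Burau representation.
\end{example}

\end{document}
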